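# A Balanced Resampler for Monte Carlo Reweighting with Guaranteed Uncertainties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative event weights raise the cost of detector simulation at colliders. Neural and cell resamplers remove them, but they can shift a histogram by as much as its statistical uncertainty or more, and the sum of squared weights does not record the shift. We introduce *balanced resampling*, which keeps the event reduction of the neural resampler and comes with a finite-sample guarantee. The sums of weights and of squared weights are preserved simultaneously over any chosen family of observables, with no assumption about the accuracy of the network or the smoothness of the weights. For $N$ events, whose statistical fluctuations are of order $\sqrt N$, every bin of every binning in $q$ variables changes by only $O(\log^{q+1}N)$ events. For every family, the error is optimal in the worst case up to logarithms. For a smooth detector response, the resampled and original samples give the same limiting distribution, the usual error estimate is consistent, and the number of simulated events is asymptotically minimal. All results are analytic.

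## I. Introduction

Precision predictions for colliders are delivered as samples of weighted events. Beyond leading order some weights are negative, so part of the detector simulation budget is spent on events that cancel each other. A resampler performs this cancellation first and returns fewer events, all with positive weights.

The positive resampler of Ref. [1] does this within histogram bins. Nachman and Thaler [2] replaced the bins by neural estimates of the local moments $m(x)=\langle W|x\rangle$ and $s(x)=\langle W^2|x\rangle$. They keep each event with probability $m^2/s$ and give it the weight $s/m$. With exact moments, this preserves the expected sums of weights and of squared weights. With learned moments, nothing guarantees that the resulting error is small compared to the quoted uncertainty.

In this paper, we construct a resampler for which this is guaranteed. It makes two changes to Ref. [2]. The learned moments are projected onto a convex set defined by the observables to be preserved, and the events are then selected jointly instead of independently. Our central result is that this convex set is nonempty even for tolerances far below $\sqrt N$. We also prove a lower bound that matches these tolerances up to logarithms.

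Several methods have followed Ref. [2]. Neural refinement rescales the absolute weights [3], and network ensembles have been used to estimate the modeling uncertainty [4]. Cell resampling redistributes weights among neighboring events [5], recently with resonance-aware and optimal-transport metrics [6]. Maximum-entropy reweighting imposes a list of moments on a positive sample [7]. We know of no finite-sample bound of the kind proved here for any of these methods. ARCANE reweighting [8] is unbiased, but it works inside the generator, whereas we use only the finished sample. Ref. [8] also observed that resampling correlates events and can invalidate the usual error formula.

Our tools come from several fields. Adjusting weights to meet constraints is known in statistics as calibration [9]. Joint selection appears in balanced sampling and kernel thinning [10]. We select events with the Gram–Schmidt walk [11], augmented as in Ref. [12], and we measure the complexity of a family by its factorization norm [13].

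The closest mathematical results concern positive quadrature on random points [14]. There the target is a positive measure, and a space of functions of limited dimension is matched. Here the target is a noisy signed sample with an unknown mean weight. Its second moments must be matched as well, and the family may be rich enough to isolate a single negative event, so that exact matching is impossible.

In Sec. II, we quantify the errors of existing schemes and state the algorithm and its guarantee. Section III proves the guarantee and the lower bounds. Section IV treats two analytic case studies, histograms and detector-level observables, and Sec. V concludes.

## II. The Statistics of Resampled Weights

### A. Review of Weights and Assumptions

A sample consists of events $x_i$ with weights $w_i$, for $i=1,\dots,N$. We choose units in which $|w_i|\le1$. The phase space is arbitrary and may have variable dimension. Unless stated otherwise, we condition on all the $x_i$ and assume that the weights are then independent. Write

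$$
m_i=\mathbb E\,w_i,\qquad s_i=\mathbb E\,w_i^2,\qquad t_i=\mathbb E|w_i| .
$$

Positive weights can only describe a nonnegative cross section. We assume this with a margin $\delta\in(0,1]$:

$$
m_i\ge\delta\,t_i\quad\text{for all }i. \tag{1}
$$

For weights $\pm1$, Eq. (1) says that the local fraction of negative events is at most $(1-\delta)/2$. The moments are unknown and may vary arbitrarily between events. We relax the margin in Sec. III E.

An observable $f$ is estimated by $\sum_iw_if(x_i)$, with quoted variance $\sum_iw_i^2f(x_i)^2$. With exact moments, the resampler of Ref. [2] keeps on average

$$
n_*=\sum_i m_i^2/s_i \tag{2}
$$

events. We use the convention $0/0=0$ throughout.

### B. Errors of Existing Resamplers

Three effects can change a weighted sum by order $\sqrt N$ or more.

*Training error.* A fixed estimate $\widehat m$ produces the bias $\sum_i(\widehat m_i-m_i)f(x_i)$. This grows linearly with $N$ unless the errors cancel.

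*Local averaging.* As a simple model of cell resampling, draw $x$ uniformly from $[0,1]^d$, and take weights $\pm1$ whose mean is linear in the first coordinate with slope $m'$. Average the weights in cubic cells of side $h$, with $Nh^d\ge2$. Let $f$ be a cut on the first coordinate that bisects a layer of cells.

A bisected cell with $n\ge1$ events contributes the bias $-(n-1)\,\mathrm{Cov}(w,f)=-(n-1)m'h/8$. There are $h^{1-d}$ such cells, so the total bias has magnitude at least $N|m'|h^2/16$. This is at least of order $N^{1-2/d}$, which outgrows $\sqrt N$ for $d>4$.

*Independent selection.* Consider a patch containing a Poisson number $n$ of events, with weights $\pm1$ of mean $m\in(0,1)$. The constant that minimizes the loss of Ref. [2] is the sample mean $\bar w$, apart from the exponentially rare case $\bar w\le0$. Each event is kept with probability $\bar w^2$ and given the weight $1/\bar w$.

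Given the input, the new total has mean $n\bar w$ and variance $n(1-\bar w^2)$. The input total $n\bar w$ has variance $\mathbb En$. For large $\mathbb En$, the new weights $\widetilde w_i$ therefore satisfy

$$
\mathrm{Var}\sum_i\widetilde w_i\simeq(2-m^2)\,\mathbb En,\qquad \mathbb E\sum_i\widetilde w_i^2\simeq\mathbb En. \tag{3}
$$

The quoted variance is preserved, but the true variance is larger by up to a factor of two. At $m^2=0.3$, the retention rate in the top quark study of Ref. [2], the true standard deviation exceeds the quoted one by 30%. The protocol of Ref. [3] is identical in this example. The excess arises because $m$ is learned from the same events, and it would be absent if $m$ were known exactly.

### C. Preserving Sums and Uncertainties

Let $\mathcal F=\{f_1,\dots,f_M\}$ be the observables to be preserved. The family may depend on the $x_i$ but not on the weights. To preserve the quoted variance of $f$, one includes $f^2$, which is automatic for histogram bins.

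Choose a factorization

$$
f_j(x_i)=u_j\cdot\phi_i,\qquad|\phi_i|\le1,\qquad|u_j|\le\gamma, \tag{4}
$$

where $|\cdot|$ is the Euclidean norm. The smallest possible $\gamma$ is the factorization norm $\gamma_2$ of the matrix $[f_j(x_i)]$. It can be found by semidefinite programming [13], and Sec. IV gives explicit factorizations.

Fix a slack $0<\eta\le1/3$ and a failure probability $0<\alpha\le1/4$, and set

$$
L=\ln\frac{8(N+M)}{\alpha},\qquad B=\frac2\delta,\qquad\epsilon=\frac{3\gamma L}{\eta\delta}. \tag{5}
$$

If event $i$ is kept with probability $\pi_i$ and weight $\omega_i$, its output weight has moments $a_i=\pi_i\omega_i$ and $b_i=\pi_i\omega_i^2$. In these variables all of our requirements are convex. Let $\mathcal C$ be the set of $(a,b)\in\mathbb R^{2N}$ such that, for all $i$ and $j$,

$$
a_i^2\le b_i\le Ba_i, \tag{6}
$$

$$
\Big|\sum_i(a_i-w_i)f_j(x_i)\Big|\le\epsilon,\qquad\Big|\sum_i(b_i-w_i^2)f_j(x_i)\Big|\le\epsilon. \tag{7}
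$$

Equation (6) ensures $0\le\pi_i\le1$ and $0\le\omega_i\le B$. The set $\mathcal C$ is compact and convex. The expected number of kept events, $n(a,b)=\sum_ia_i^2/b_i$, is convex and lower semicontinuous on it.

Given a requested event budget $n_0\ge0$, balanced resampling proceeds as follows:

1. Obtain estimates $(\widehat m_i,\widehat s_i)$ by any method, such as the networks of Ref. [2]. They may be trained on the same sample.
2. Set $\bar n=\max\{n_0,\min_{\mathcal C}n\}$. If $\mathcal C$ is empty, report failure and return zero weights.
3. Let $(a,b)$ be the Euclidean projection of $(\widehat m,\widehat s)$ onto $\mathcal C\cap\{n\le\bar n\}$. Set $\pi_i=a_i^2/b_i$ and $\omega_i=b_i/a_i$.
4. Round the $\pi_i$ jointly to $\chi_i\in\{0,1\}$, as described in Sec. III B.
5. Return the weights $\widetilde w_i=\chi_i\omega_i$.

**Theorem 1.** *Assume Eq. (1). The output satisfies $0\le\widetilde w_i\le2/\delta$. With probability at least $1-\alpha$, the algorithm succeeds, every $f\in\mathcal F$ satisfies*

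$$
\Big|\sum_i(\widetilde w_i-w_i)f(x_i)\Big|\le2\epsilon,\qquad\Big|\sum_i(\widetilde w_i^2-w_i^2)f(x_i)\Big|\le\frac{3\epsilon}\delta, \tag{8}
$$

*and the number of kept events is at most*

$$
\max\{n_0,(1+5\eta)n_*\}+9\sqrt L. \tag{9}
$$

The sample size enters Eq. (8) only through $\gamma$ and a logarithm. With $n_0=0$, the algorithm comes within the factor $1+5\eta$ of the ideal count $n_*$ without knowing it.

## III. Balanced Resampling

### A. Finding the Moments

The true moments $(m_i,s_i)$ satisfy Eq. (6), but they typically miss the sums in Eq. (7) by order $\sqrt N$. Using them as a feasible point, as in kernel mean matching [15], is therefore not enough. We add a ridge correction, a device also used in kernel quadrature [16]. The main observation is that this correction acts as a small tilt of each event's weight distribution, which keeps Eq. (6) intact.

**Lemma 1.** *With probability at least $1-4(N+M)e^{-L}$, the set $\mathcal C$ contains a point $(a^*,b^*)$ with*

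$$
|a_i^*-m_i|\le\eta m_i,\qquad|b_i^*-s_i|\le\eta s_i\qquad\text{for all }i. \tag{10}
$$

*Proof.* Let $z(w)=(w,w^2)$, $\mu_i=(m_i,s_i)$, and $\xi_i=z(w_i)-\mu_i$. Let $V_i$ be the $2\times2$ covariance matrix of $\xi_i$. For $|w|\le1$, the point $z(w)$ lies in the unit disk centered at $(0,1)$. So does $\mu_i$, and hence $|z(w)-\mu_i|\le2$.

Set $\tau=\eta\delta/3$ and $\lambda=L/\tau^2$, and define

$$
Y=\sum_i\xi_i\otimes\phi_i,\qquad H=\mathrm{Cov}\,Y=\sum_iV_i\otimes\phi_i\phi_i^T,\qquad\theta=(H+\lambda)^{-1}Y .
$$

The matrix $H$ is deterministic. For a fixed vector $h$, the number $h\cdot\theta$ is thus a sum of independent centered terms, each bounded by $b_0=2|h|/\lambda$. Since $y/(y+\lambda)^2\le1/(4\lambda)$ for $y\ge0$, its variance is

$$
v_0=h^T(H+\lambda)^{-1}H(H+\lambda)^{-1}h\le\frac{|h|^2}{4\lambda}.
$$

By Bernstein's inequality [17], such a sum exceeds $\sqrt{2v_0L}+b_0L/3$ in magnitude with probability at most $2e^{-L}$. Outside that event,

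$$
|h\cdot\theta|\le\Big(\frac\tau{\sqrt2}+\frac{2\tau^2}3\Big)|h|\le\tau|h|. \tag{11}
$$

Let $e_1,e_2$ be the basis vectors of $\mathbb R^2$. By a union bound, Eq. (11) holds with the stated probability for all $2(N+M)$ vectors $e_c\otimes\phi_i$ and $e_c\otimes u_j$. We work on this event.

Let $\theta_i\in\mathbb R^2$ have components $(e_c\otimes\phi_i)\cdot\theta$, so that $|\theta_i|\le\sqrt2\,\tau$. Define

$$
(a_i^*,b_i^*)=\mu_i+V_i\theta_i .
$$

Because $\sum_i(V_i\theta_i)\otimes\phi_i=H\theta$, we have

$$
\sum_i\big[z(w_i)-(a_i^*,b_i^*)\big]\otimes\phi_i=Y-H\theta=\lambda\theta .
$$

Taking the inner product with $e_c\otimes u_j$ bounds both sums in Eq. (7) by $\lambda\tau\gamma=\epsilon$.

To check Eqs. (6) and (10), hold $\theta$ fixed and let $w'$ be an independent copy of $w_i$. Define

$$
\rho(w')=1+\theta_i\cdot\big(z(w')-\mu_i\big).
$$

This function has mean one and satisfies $|\rho-1|\le2\sqrt2\,\tau\le\eta\delta$. It is therefore a probability density with respect to the law of $w'$, and

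$$
\mathbb E\big[\rho(w')z(w')\big]=\mu_i+V_i\theta_i=(a_i^*,b_i^*).
$$

Thus $a_i^*$ and $b_i^*$ are the first two moments of a probability distribution, which gives $a_i^{*2}\le b_i^*$. The bound on $\rho-1$ gives $|a_i^*-m_i|\le\eta\delta t_i\le\eta m_i$ and $|b_i^*-s_i|\le\eta s_i$. Finally, $s_i\le t_i\le m_i/\delta$, so

$$
b_i^*\le\frac{1+\eta}{1-\eta}\,\frac{a_i^*}{\delta}\le Ba_i^*. \qquad\square
$$

The point $(a^*,b^*)$ depends on unknown distributions. The algorithm never constructs it and relies only on its existence.

### B. Selecting the Events

We use the following theorem of Bansal, Dadush, Garg, and Lovett [11]. Given vectors $c_i$ with $|c_i|\le1$ and a point $\sigma^0\in[-1,1]^N$, the Gram–Schmidt walk produces random signs $\sigma\in\{\pm1\}^N$ in polynomial time. The vector $G=\sum_i(\sigma_i-\sigma_i^0)c_i$ satisfies $\mathbb Ee^{h\cdot G}\le e^{20|h|^2}$ for all $h$. By the Chernoff bound, for every $L'>0$,

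$$
\Pr\big(|h\cdot G|>9|h|\sqrt{L'}\big)\le2e^{-L'}. \tag{12}
$$

In step 4, we take $\sigma_i^0=2\pi_i-1$, $\chi_i=(1+\sigma_i)/2$, and

$$
c_i=\frac12\Big(\frac{\omega_i}B\phi_i,\ \frac{\omega_i^2}{B^2}\phi_i,\ 1,\ \mathbf e_i\Big), \tag{13}
$$

where $\mathbf e_i$ is the $i$th basis vector of $\mathbb R^N$. Then $|c_i|\le1$ and $G=\sum_i(\chi_i-\pi_i)\,2c_i$. The first three blocks balance the weights, the squared weights, and the event count. The last block, taken from Ref. [12], controls observables outside $\mathcal F$.

*Proof of Theorem 1.* The range of $\widetilde w_i$ follows from Eq. (6). On the event of Lemma 1, the set $\mathcal C$ is nonempty and

$$
\min_{\mathcal C}n\le n(a^*,b^*)\le\frac{(1+\eta)^2}{1-\eta}\,n_*\le(1+5\eta)n_* . \tag{14}
$$

Condition on the outcome of step 3. Apply Eq. (12) with $L'=L$, taking $h$ to be $Bu_j$ in the first block, $B^2u_j$ in the second, or $1$ in the third. Except with probability $2(2M+1)e^{-L}$, for all $j$,

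$$
\Big|\sum_i(\widetilde w_i-a_i)f_j(x_i)\Big|\le9B\gamma\sqrt L,\qquad\Big|\sum_i(\widetilde w_i^2-b_i)f_j(x_i)\Big|\le9B^2\gamma\sqrt L,
$$

and $\sum_i\chi_i\le\bar n+9\sqrt L$. The last inequality and Eq. (14) give Eq. (9).

Since $L\ge\ln64>4$ and $\eta\le1/3$, we have $9B\gamma\sqrt L\le9\gamma L/\delta\le\epsilon$. Adding Eq. (7) gives the bounds $2\epsilon$ and $(1+B)\epsilon\le3\epsilon/\delta$. The total failure probability is at most $(4N+8M+2)e^{-L}\le\alpha$. $\square$

### C. Observables Outside the Family

Theorem 1 holds even for an untrained network. A good network helps with observables that $\mathcal F$ only approximates. Let $\nu$ be its root-mean-square error,

$$
\nu^2=\frac1N\sum_i\big[(\widehat m_i-m_i)^2+(\widehat s_i-s_i)^2\big].
$$

**Proposition 1.** *Assume Eq. (1) and $n_0\ge(1+5\eta)n_*$. Fix an observable $f=\sum_j\kappa_jf_j+r$, where $\sum_j|\kappa_j|\le R$ and $\sum_ir(x_i)^2=N\Delta^2$. With probability at least $1-\alpha-4e^{-L'}$,*

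$$
\Big|\sum_i(\widetilde w_i-w_i)f(x_i)\Big|\le2R\epsilon+\Delta\Big[N(\nu+3\eta)+\frac{20\sqrt{NL'}}\delta\Big]. \tag{15}
$$

*Proof.* Denote by $y,y^*,\widehat y,\mu\in\mathbb R^{2N}$ the projected moments, the point of Lemma 1, the estimates, and the true moments. By Eq. (14), $y^*$ lies in the convex set of step 3, so $|y-y^*|\le|\widehat y-y^*|$. With Eq. (10),

$$
|y-\mu|\le|\widehat y-\mu|+2|y^*-\mu|\le\sqrt N(\nu+3\eta).
$$

The terms $\kappa_jf_j$ contribute at most $2R\epsilon$ to Eq. (15). For the remainder $r$, split

$$
\widetilde w_i-w_i=(\widetilde w_i-a_i)+(a_i-m_i)+(m_i-w_i).
$$

The first part contributes at most $9B\Delta\sqrt{NL'}$, by Eq. (12) applied to the last block. The second contributes at most $N\Delta(\nu+3\eta)$, by Cauchy–Schwarz. The third contributes at most $\Delta\sqrt{2NL'}$, by Hoeffding's inequality. The first and third bounds each fail with probability at most $2e^{-L'}$. $\square$

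For the network alone, the corresponding bias bound is $N\nu$ times the root mean square of $f$. In Eq. (15), the training error multiplies only the part of $f$ that the family misses.

### D. Optimality

We now show that $\gamma$ cannot be removed from Theorem 1, even if all events are kept and the squared weights are ignored. Fix a family of $M$ bounded functions, and let $\Gamma_n$ be the supremum of its $\gamma_2$ norm over sets of at most $n$ points.

**Theorem 2.** *Let $\delta\le1/2$ and $n=\lfloor\delta^2N\rfloor\ge1$. There is a configuration of at most $N$ points, with repetitions allowed, on which independent weights $\pm1$ of mean $\delta$ satisfy*

$$
\mathbb E\inf_{v\ge0}\max_j\Big|\sum_i(v_i-w_i)f_j(x_i)\Big|\ge\frac{c\,\Gamma_n}{\delta\log2M}\ge\frac{c'\,\Gamma_N}{\log2M}, \tag{16}
$$

*where $c,c'>0$ are absolute constants.*

*Proof.* Choose at most $n$ points whose matrix $A=[f_j(x_i)]$ has $g=\gamma_2(A)\ge\Gamma_n/2$. We may assume $g>0$. We first extract a well-conditioned set of columns, following Nikolov and Talwar [18]. Two known results are needed.

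(i) There are nonnegative diagonal matrices $P,Q$ of unit trace such that the singular values of $P^{1/2}AQ^{1/2}$ sum to $g$ [19].

(ii) For any matrix $E$ and positive integer $k\le\frac14\|EQ^{1/2}\|_F^2/\|EQ^{1/2}\|_{\rm op}^2$, some set $J$ of $k$ columns has smallest singular value $\sigma_{\min}(E_J)\ge\frac12\|EQ^{1/2}\|_F$. This is weighted restricted invertibility [18]. For $k=1$, the conclusion always holds by averaging.

In (i), the singular values that are at most $g/(2M)$ sum to at most $g/2$. The others fall into $\Lambda=\lceil\log_22M\rceil$ bands, each spanning a factor of two. Some band, containing $r$ values, has a sum of at least $g/(2\Lambda)$.

Let $\Pi$ project onto the left singular vectors of this band, and put $E=\Pi P^{1/2}A$. Then $\|EQ^{1/2}\|_F\ge g/(2\Lambda\sqrt r)$, and the ratio of squared norms in (ii) is at least $r/4$. We obtain a set $J$ of size $\max\{1,\lfloor r/16\rfloor\}\ge r/32$ with

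$$
\sqrt{|J|}\;\sigma_{\min}(P^{1/2}A_J)\ge\frac g{23\Lambda}. \tag{17}
$$

Now place $k=\max\{1,\lfloor1/(64\delta^2)\rfloor\}$ events at each point of $J$. This uses at most $N$ events, and $k\ge1/(128\delta^2)$. Let $S$ be the total weight at one point, and $S_-=\max\{-S,0\}$. We claim that $\mathbb ES_-\ge\sqrt k/8$.

For $k=1$, we have $\mathbb ES_-=(1-\delta)/2\ge1/4$. Otherwise $k\delta\le\sqrt k/8$, and we put $Z=S-k\delta$. A single weight has fourth central moment $(1-\delta^2)(1+3\delta^2)\le3(1-\delta^2)^2$, so $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. Hölder's inequality gives

$$
\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge\sqrt{\frac{k(1-\delta^2)}3}\ge\frac{\sqrt k}2 .
$$

Hence $\mathbb ES_-\ge\frac12\mathbb E|Z|-k\delta\ge\sqrt k/8$, as claimed.

For any nonnegative weights $v$, let $D\in\mathbb R^J$ be the change in the total weight at each point. Each entry has magnitude at least the value of $S_-$ there. The largest error is

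$$
\|A_JD\|_\infty\ge|P^{1/2}A_JD|\ge\sigma_{\min}(P^{1/2}A_J)\,\frac{\|D\|_1}{\sqrt{|J|}} .
$$

By Eq. (17), its infimum over $v$ has expectation at least $g\sqrt k/(184\Lambda)$. This is the first inequality.

For the second, split any $N$ points into at most $3/\delta^2$ groups of size at most $n$. Placing the factorizations of the groups in orthogonal subspaces gives $\Gamma_N\le\sqrt3\,\Gamma_n/\delta$. $\square$

At fixed $\delta$ and $\eta$, Theorems 1 and 2 show that the worst-case cost of removing negative weights is $\Gamma_N$, up to factors logarithmic in $N$ and $M$.

The event count is optimal as well. For any function $h$, we have $2h\widetilde w-h^2\widetilde w^2\le1$, and the left side vanishes when $\widetilde w=0$. Therefore

$$
\#\{i:\widetilde w_i\ne0\}\ge\sum_i\big[2h(x_i)\widetilde w_i-h(x_i)^2\widetilde w_i^2\big].
$$

Suppose the events are independent and identically distributed (i.i.d.) in $\mathbb R^d$, and that a resampler preserves both sums up to $o(N)$ for every bounded smooth observable. The right side divided by $N$ then tends to

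$$
\langle m^2/s\rangle-\langle s\,(h-m/s)^2\rangle .
$$

Smooth functions are dense in $L^2$ of a finite measure, so the last term can be made arbitrarily small. Any such resampler must keep at least $n_*-o(N)$ events.

### E. Implementation Details

Steps 2 and 3 are second-order cone programs of size polynomial in $N$ and $M$. We have treated them as solved exactly. The constants in Eq. (5) are conservative. At the $2\times10^6$ events of Ref. [2], the explicit histogram bound of Sec. IV A is still larger than $\sqrt N$. In practice one can lower $\epsilon$ for as long as $\mathcal C$ stays nonempty, and evaluate the errors in Eq. (8) directly from the output.

The margin can be relaxed. Suppose that $|f_j|\le1$ and all $m_i\ge0$, but that Eq. (1) fails for $n_b$ events. Apply Lemma 1 to the other events, and set $a_i^*=b_i^*=0$ on these $n_b$. By Hoeffding's inequality, it suffices to enlarge the two tolerances in Eq. (7) by $\delta n_b+\sqrt{2n_bL}$ and by $n_b$, at an extra failure probability $2Me^{-L}$.

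If $n_b=O(N\delta^\zeta)$ for some $\zeta>0$, choose $\delta=N^{-1/(2+\zeta)}$. At fixed $\eta$, the errors in Eq. (8) are then of order $N^{1/(2+\zeta)}$ and $N^{2/(2+\zeta)}$, times $(1+\gamma)L$. When that factor is polylogarithmic, they are still $o(\sqrt N)$ and $o(N)$.

## IV. Case Studies

In both studies, we assume Eq. (1) with fixed $\delta$ and take $\alpha=1/N$.

### A. Histograms and Cuts

Choose $p$ real features of an event, such as transverse momenta, masses, and jet multiplicities. Let $\mathcal F$ consist of all selections that restrict any $q$ of these features to arbitrary intervals. This includes every bin of every binning, even a binning chosen after resampling.

Replace each feature by its rank in the sample, breaking ties without using the weights. There are then $M\le\binom pqN^{2q}$ selections. Let $\ell=\lceil\log_2N\rceil+1$. Each rank lies in $\ell$ dyadic intervals, and each interval of ranks is a disjoint union of at most $2\ell$ dyadic intervals.

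Each event therefore lies in $D=\binom pq\ell^q$ dyadic boxes. Let $\phi_i$ be its incidence vector divided by $\sqrt D$. A selection is a disjoint union of at most $(2\ell)^q$ boxes, and we let $u_j$ equal $\sqrt D$ on those boxes and zero elsewhere. This gives $\gamma\le\binom pq^{1/2}(\sqrt2\,\ell)^q$. By Theorem 1, with probability at least $1-1/N$,

$$
\max_{\rm bins}\Big|\sum_{i\in\rm bin}(\widetilde w_i-w_i)\Big|\le C_q\,\frac{p^{q/2}\,\log^qN\,\log(Np)}{\eta\delta}. \tag{18}
$$

The squared weights obey the same bound with one more factor of $1/\delta$. The dimension of phase space does not appear. Each of the effects in Sec. II B is of order $\sqrt N$ or more, while Eq. (18) is polylogarithmic.

Some logarithms are unavoidable. The $n^q$ anchored boxes on an $n\times\dots\times n$ grid have $\gamma_2=\Theta(\log^qn)$ [13]. Theorem 2 then gives a lower bound of order $\log^{q-1}(\delta^2N)/\delta$, so the dependence on $\delta$ in Eq. (18) is also sharp up to logarithms.

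For $q=1$, take a continuous feature and weights $\pm1$ with constant mean $m\in(0,1)$. With high probability, the ordered sample contains a run of order $\log N$ consecutive negative events [20]. Every positive sample is wrong by that amount in the corresponding bin.

More flexible selections are covered too. A class of sets of Vapnik–Chervonenkis dimension $v\ge2$ has $M=O(N^v)$ and hereditary discrepancy $O(N^{1/2-1/(2v)})$ [21]. Its $\gamma_2$ norm is larger by at most a factor $O(\log M)$ [13]. At fixed $\eta$, Theorem 1 gives the error $O(N^{1/2-1/(2v)}\log^2N)=o(\sqrt N)$. An example is the class of all cuts on all ReLU classifiers of a fixed architecture.

### B. Detector-Level Observables

We now follow the sample through detector simulation. Let the pairs $(x_i,w_i)$ be i.i.d., with $x_i$ in a fixed compact subset of $(0,1)^d$. Each reconstructed event $x_i'$ is drawn independently, from a distribution that depends only on $x_i$.

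For a bounded observable $\mathcal O$, define the responses

$$
f(x)=\mathbb E[\mathcal O(x')|x],\qquad f_2(x)=\mathbb E[\mathcal O(x')^2|x].
$$

We assume that both extend to functions on $\mathbb R^d$ with $d+1$ continuous derivatives. For Gaussian smearing, this holds for every bounded measurable $\mathcal O$, including sharp cuts. The resampler needs to know neither $\mathcal O$ nor the detector.

Put $\beta=(d+1)/2$, and let $\mathcal F$ consist of

$$
\frac{\cos(2\pi k\cdot x)}{(1+|k|)^\beta},\qquad\frac{\sin(2\pi k\cdot x)}{(1+|k|)^\beta},\qquad k\in\mathbb Z^d,\quad|k|\le N^{1/\beta}. \tag{19}
$$

Then $M=O(N^2)$. The sum $Z_d^2=\sum_{k\in\mathbb Z^d}(1+|k|)^{-2\beta}$ is finite. Taking $\phi_i=(f_j(x_i))_j/Z_d$ shows that $\gamma\le Z_d$ for every $N$.

Let $g$ have $d+1$ continuous derivatives. After multiplying by a smooth cutoff equal to one on the phase space, we may regard $g$ as periodic. By Cauchy–Schwarz and Parseval, its Fourier coefficients satisfy

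$$
R\equiv2\sum_k|\hat g_k|(1+|k|)^\beta\le2Z_d\Big(\sum_k|\hat g_k|^2(1+|k|)^{2d+2}\Big)^{1/2}<\infty .
$$

Thus $g$ is a combination of the functions in Eq. (19) with absolute coefficient sum at most $R$, plus a remainder bounded by $R/N$. On the event of Theorem 1, for all such $g$ at once,

$$
\Big|\sum_i(\widetilde w_i-w_i)g(x_i)\Big|+\Big|\sum_i(\widetilde w_i^2-w_i^2)g(x_i)\Big|\le C_{d,\delta}\,\frac{R\log N}\eta. \tag{20}
$$

At fixed $\eta$, the expected content of a reconstructed bin therefore changes by only $O(\log N)$ events.

**Theorem 3.** *Run the algorithm with the family in Eq. (19), $\eta=N^{-1/4}$, and $n_0=0$. With probability tending to one, it keeps at most $n_*+o(N)$ events. For every $\mathcal O$ as above,*

$$
\frac1{\sqrt N}\Big(\sum_i\widetilde w_i\mathcal O(x_i')-N\langle W\mathcal O\rangle\Big)\longrightarrow\mathcal N\big(0,\ \langle W^2\mathcal O^2\rangle-\langle W\mathcal O\rangle^2\big) \tag{21}
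$$

*in distribution, where the second argument of $\mathcal N$ is the variance. Moreover, in probability,*

$$
\frac1N\sum_i\widetilde w_i^2\,\mathcal O(x_i')^2\longrightarrow\langle W^2\mathcal O^2\rangle. \tag{22}
$$

*Proof.* The count follows from Eq. (9). Write the expression in parentheses in Eq. (21) as

$$
\sum_i\big[w_if(x_i)-\langle Wf\rangle\big]+\sum_i(\widetilde w_i-w_i)f(x_i)+\sum_i\widetilde w_i\big[\mathcal O(x_i')-f(x_i)\big].
$$

After division by $\sqrt N$, the first sum converges to a centered Gaussian of variance $\mathrm{Var}(Wf)$. The second vanishes in probability by Eq. (20).

Condition on the generated sample and on the resampling. The third sum then has independent, centered, bounded terms. Its variance is $\sum_i\widetilde w_i^2v(x_i)$, where $v=f_2-f^2$. After division by $\sqrt N$, its conditional characteristic function is

$$
\exp\Big[-\frac{t^2}{2N}\sum_i\widetilde w_i^2v(x_i)+O(N^{-1/2})\Big].
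$$

By Eq. (20) with $g=v$ and the law of large numbers, this converges in probability to the constant $\exp(-t^2\langle W^2v\rangle/2)$. The first sum is fixed by the conditioning, so the two limiting characteristic functions multiply. The total variance is $\mathrm{Var}(Wf)+\langle W^2v\rangle=\mathrm{Var}(W\mathcal O)$, which proves Eq. (21).

The left side of Eq. (22) has conditional mean $N^{-1}\sum_i\widetilde w_i^2f_2(x_i)$ and conditional variance $O(1/N)$. Equation (20) with $g=f_2$ and the law of large numbers complete the proof. $\square$

Equations (21) and (22) are the same limits that one obtains by simulating all $N$ signed events. The usual sample variance of the resampled events therefore gives asymptotically correct confidence intervals, and the excess variance in Eq. (3) is absent. A finite number of multiplicity sectors is handled by using one copy of Eq. (19) for each sector.

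## V. Conclusions and Outlook

Balanced resampling removes all negative weights and achieves the event reduction proposed in Ref. [2]. It preserves weighted sums and their quoted uncertainties on the actual finite sample, whatever the quality of the network. For histograms and for smooth detector responses, the error is polylogarithmic in the sample size. For a general family it is set by the factorization norm, and no choice of nonnegative weights can improve on this by more than logarithms in the worst case.

The guarantee has limits. It requires bounded, independent weights, so correlated counterevents in fixed-order calculations are not covered. Observables far from the chosen family still depend on the network, as Eq. (15) shows. The bounds are absolute, so they say little about bins that contain only a few events.

The main open problem is computational. The algorithm takes polynomial time, while production samples need close to linear time. The sparsity of the dyadic features in Sec. IV A may make this possible. We have not implemented the method, and a numerical study is needed to learn how small the tolerances can be at realistic sample sizes.
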